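\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{NF}{Normal form theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\eps}{\varepsilon}

\title{Multiplicities of limit cycles born from elementary polycycles: the sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Dukov proved that a limit cycle born from a hyperbolic polycycle with $n$ connections and generic characteristic numbers has multiplicity at most $n$. We extend this bound to all elementary polycycles of finite codimension, with saddle-nodes and resonances allowed. If such a polycycle occurs in a generic $k$-parameter family, then the multiplicities $m_1,\dots,m_s$ of limit cycles born from it simultaneously satisfy $\sum(m_j-1)\le k-1$. The perturbation is arbitrary and need not belong to the family. In particular, each multiplicity is at most $k$, and this value is attained for every $k$. We also bound the multiplicity for every hyperbolic polycycle in which no product of characteristic numbers equals one.
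\end{abstract}

\section{Introduction}

Let $M$ be a connected smooth surface without boundary, with a Riemannian metric. We write $\Vect(M)$ for the space of $C^\infty$ vector fields on $M$, and $\mathcal F_k$ for the space of $C^\infty$ families $V=\{v_\delta\}$, $\delta\in\R^k$. Both carry the topology of uniform convergence with all derivatives on compact sets. A property is \emph{generic} if it holds on a residual set. A singular point is \emph{elementary} if it has a nonzero eigenvalue.

\begin{definition}
An \emph{elementary contour} of a field $v$ is a union $\gamma$ of finitely many elementary singular points (\emph{vertices}) and $n\ge1$ nonsingular orbits (\emph{edges}) such that each edge tends to vertices as $t\to\pm\infty$, and each vertex has an incoming and an outgoing edge.
\end{definition}

Every elementary polycycle other than a point is an elementary contour, and so is a finite union of such polycycles. The \emph{multiplicity} of a closed orbit is the order of the corresponding zero of the difference between its Poincar\'e map and the identity.

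\begin{definition}\label{def:birth}
A collection $(m_1,\dots,m_s)$ of positive integers is \emph{born from} $\gamma$ if there are fields $w_\alpha\to v$ in $\Vect(M)$ and, for each $\alpha\in\mathbb N$, distinct closed orbits $C_{\alpha1},\dots,C_{\alpha s}$ of $w_\alpha$ such that
\begin{itemize}
\item $C_{\alpha j}$ has multiplicity at least $m_j$;
\item each neighbourhood of $\gamma$ contains all $C_{\alpha j}$ with $\alpha$ large;
\item the lengths of the $C_{\alpha j}$ are bounded.
\end{itemize}
\end{definition}

For the contours that occur in generic families, the last condition means that the cycles run along each edge a bounded number of times. On the sphere and on the plane it holds automatically (Remark~\ref{rem:length}).

Most earlier work concerns the number of cycles. Let $E(k)$ be the largest cyclicity of an elementary polycycle in a generic $k$-parameter family. Ilyashenko and Yakovenko \cite{IY2} showed that $E(k)$ is finite, and Kaloshin \cite{K1} showed that $E(k)\le2^{25k^2}$. Kaleda and Shchurov \cite{KS} found a bound that is polynomial in $k$ when the number of vertices is fixed. A recent preprint of Gulkanov \cite{Gu}, based on \cite{O}, proves finiteness for arbitrary polycycles in generic families on the sphere, with no bound in terms of $k$. Lower bounds for hyperbolic polycycles are given in \cite{BGS,D2}. The inequality $E(k)\le k$ is false: Mourtada found generic polycycles with four saddles that produce five cycles (see \cite{BGS,P}).

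Dukov \cite{D1} asked instead how large the \emph{multiplicity} of a cycle born from a polycycle can be. He considered polycycles formed by $n$ connections of hyperbolic saddles with characteristic numbers $\lambda_1,\dots,\lambda_n$; the characteristic number is the modulus of the ratio of the negative eigenvalue to the positive one. He constructed a nonzero polynomial $\mathcal L_n$ such that, if $\mathcal L_n(\lambda)\ne0$, then the multiplicity is at most $n$ under any perturbation. He computed $\mathcal L_n$ for $n\le4$, and Androsov \cite{A} studied $\mathcal L_5$. These are the polycycles whose only degeneracy is the presence of the connections. Polycycles with a saddle-node, or with $\mathcal L_n(\lambda)=0$, are not covered.

For the cycles of a generic $k$-parameter family itself, transversality gives the bound $k+1$ (see \cite{K2}). That argument says nothing about nearby fields outside the family, which are allowed in Definition~\ref{def:birth}.

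\paragraph{Main results.}

\begin{theorem}\label{th:main}
Let $k\ge1$. A generic family $V\in\mathcal F_k$ has the following property. If $\delta\in\R^k$, $\gamma$ is an elementary contour of $v_\delta$, and $(m_1,\dots,m_s)$ is born from $\gamma$, then
\[
(m_1-1)+\dots+(m_s-1)\le k-1 .
\]
In particular, a limit cycle born from an elementary polycycle of $v_\delta$ under an arbitrary smooth perturbation has multiplicity at most $k$.
\end{theorem}

Dukov's bound for generic $n$-parameter families is the case where $s=1$, $k=n$, and $\gamma$ is a hyperbolic polycycle with $n$ connections. In that case his genericity condition is more explicit than ours, since it involves only the characteristic numbers.

The next theorem shows that the bound is sharp. It is Conjecture~1 of the arXiv version of \cite{D1} for polycycles with distinct saddles. The splitting parameters $\tau_i$ and the signs $\epsilon_i$ are defined in Section~\ref{sec:sharp}.

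\begin{theorem}\label{th:sharp}
Let $\gamma$ be a polycycle on an orientable surface formed by $n\ge2$ distinct hyperbolic saddles and $n$ connections. Let $V$ be an $n$-parameter unfolding in which $\tau_1,\dots,\tau_n$ are local coordinates on the base. There is a nonempty open set $\mathcal U\subset\R^n_{>0}$, depending only on $\epsilon_1,\dots,\epsilon_n$, such that for $\lambda\in\mathcal U$ a limit cycle of multiplicity exactly $n$ is born from $\gamma$ inside $V$.
\end{theorem}

\begin{corollary}
The largest multiplicity of a limit cycle born from an elementary polycycle of a generic $k$-parameter family equals $k$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{th:main}. A polycycle with $k$ prescribed characteristic numbers can be built in a disc by joining linear saddles with flow boxes, and perturbations in these boxes split the connections independently. Such an unfolding persists, with nearby characteristic numbers, when the family is perturbed. So for $k\ge2$ Theorem~\ref{th:sharp} applies to a nonempty open subset of $\mathcal F_k$. For $k=1$ use the classical bifurcation of a separatrix loop.
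\end{proof}

Our last result needs only an explicit condition on the characteristic numbers, at the price of a much larger bound. Already for $n=4$ this condition is weaker than $\mathcal L_n(\lambda)\neq0$.

\begin{theorem}\label{th:explicit}
Let $\gamma$ be a polycycle formed by $n$ connections of hyperbolic saddles, which may coincide. Suppose that $\prod_{i\in I}\lambda_i\ne1$ for every nonempty $I\subset\{1,\dots,n\}$. Then a cycle born from $\gamma$ under an arbitrary smooth perturbation, and running along each connection at most once, has multiplicity at most $(4n)^{2n}$.
\end{theorem}

The proof of Theorem~\ref{th:main} is a dimension count. Put $d=\sum(m_j-1)$. In a finite-dimensional model, the prescribed multiplicities cut out a set of codimension at least $d$. This set is definable in an o-minimal structure, so its frontier has codimension at least $d+1$. Polycycles lie in the frontier.

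The model is built from the normal forms of \cite{IY1}, as in \cite{IY2,K1}. The use of interpolation to handle jets at colliding points is due to Grigoriev and Yakovenko \cite{GY}. A related count, for the closure of the set of polynomial fields with many nonhyperbolic cycles, is used in \cite{Gu}. We do not rely on the results of \cite{Gu} or \cite{O}.

Section~\ref{sec:main} proves Theorem~\ref{th:main} up to one lemma, which is proved in Section~\ref{sec:indep}. Theorems~\ref{th:sharp} and~\ref{th:explicit} are proved in Sections~\ref{sec:sharp} and~\ref{sec:explicit}.

\section{From vector fields to definable sets}\label{sec:main}

In this section we fix a collection $(m_1,\dots,m_s)$ with $d=\sum(m_j-1)\ge1$, and put $m=\max m_j$.

\subsection{Normal forms at the vertices}

A vertex of a contour has both an incoming and an outgoing orbit. Hence it is either a hyperbolic saddle or a point with exactly one zero eigenvalue, which we call a saddle-node. We say that it has \emph{finite type} if it is (i) a saddle with irrational characteristic number, (ii) a resonant saddle that is not formally orbitally linearizable, or (iii) a saddle-node of finite multiplicity. The remaining cases have infinite codimension. By Thom's transversality theorem they do not occur in a generic family (see \cite{IY2}).

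To the three cases correspond polynomial families $N_a$, given by $\dot y=-y$ and
\begin{align*}
\text{(i)}\quad&\dot x=a_0x;\\
\text{(ii)}\quad&\dot x=x\Big(\frac qp+\sum_{i<\mu}a_iu^i\pm u^\mu+a_\mu u^{2\mu}\Big),\qquad u=x^py^q;\\
\text{(iii)}\quad&\dot x=\sum_{i<\mu}a_ix^i\pm x^{\mu+1}+a_\mu x^{2\mu+1}.
\end{align*}
Here $\mu\ge1$ and the coprime positive integers $p,q$ are determined by the singular point. In case (iii) we reverse time if the nonzero eigenvalue is positive.

\begin{NF}[\cite{IY1}; see also \cite{IY2,K1}]
Let $F(\eta)$ be a smooth finite-parameter family, let $S$ be a singular point of $F(\eta_0)$ of finite type, and let $r<\infty$. For $\eta$ near $\eta_0$ there are charts $h_\eta$ near $S$, positive functions $g_\eta$ and coefficients $a(\eta)$, all jointly of class $C^r$, such that
\begin{equation}\label{eq:nf}
(h_\eta)_*F(\eta)=g_\eta N_{a(\eta)}
\end{equation}
in a fixed neighbourhood of the origin. Moreover $h_{\eta_0}(S)=0$, and in cases (ii) and (iii) $a_i(\eta_0)=0$ for $i<\mu$.
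\end{NF}

The charts are not unique, so it is important that the next lemma holds for every choice of them. Put $R=R(S)=1$, $2\mu(p+q)+1$, $2\mu+1$ in cases (i), (ii), (iii) respectively.

\begin{lemma}\label{lem:indep}
Normalize $F$ at finitely many singular points $S$ of finite type, with $r\ge R(S)+2$. Suppose that the $R(S)$-jets of the field $\partial_\eta F(\eta_0)\xi$ at these points take all possible values, simultaneously, as $\xi$ varies. Then the map sending $\eta$ to the list of all coefficients of all these normal forms is a submersion at $\eta_0$.
\end{lemma}

The proof is given in Section~\ref{sec:indep}.

Below, \emph{definable} means definable in the structure $\R_{\mathrm{an},\exp}$, which is o-minimal \cite{DM}. Polynomials, $\exp$, $\ln$ and $\arctan$ are definable. We use the following facts \cite{vdD}.
\begin{enumerate}
\item[(O1)] A set given by a first-order formula in terms of definable sets is definable. This applies to projections, closures and graphs of derivatives.
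\item[(O2)] A definable set is a finite union of $C^1$ submanifolds. A definable map does not raise dimension, and a definable map with countable fibres preserves it.
\item[(O3)] If $Z$ is definable and nonempty, then $\dim(\overline Z\setminus Z)<\dim Z$.
\end{enumerate}

\begin{lemma}\label{lem:flow}
The flow $\varphi_a^t(x,y)$ of $N_a$, on its maximal domain, is a definable function of $(a,t,x,y)$.
\end{lemma}

\begin{proof}
Consider first a scalar equation $\dot u=Q(u,a)$ with $Q$ polynomial. Its flow takes $u_0$ to $u_1$ in time $t$ in exactly two cases: either $Q(u_0,a)=0$ and $u_1=u_0$, or $Q(\cdot,a)$ has no zero on the segment between $u_0$ and $u_1$ and $\int_{u_0}^{u_1}du/Q=t$. The real partial fraction decomposition of $1/Q$ has one of finitely many shapes. For each shape, its validity is a polynomial identity in $a$ and in the constants of the decomposition, and the integral is an explicit expression in rational functions, $\ln$ and $\arctan$. Quantifying over these constants shows that the scalar flow is definable.

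This settles cases (i) and (iii). In case (ii) the function $u=x^py^q$ satisfies a scalar polynomial equation, and $y(t)=ye^{-t}$. If $y\ne0$, then $x(t)$ is determined by its constant sign and by $x(t)^p=u(t)/y(t)^q$. If $y=0$, then $x(t)=xe^{(q/p+a_0)t}$.
\end{proof}

\subsection{Cycles near a contour}\label{sec:arcs}

To apply the normal form theorem to arbitrary perturbations, we place them in a smooth family. A similar step appears in \cite{D1}. The following lemma is a form of the standard curve lemma \cite{KM}.

\begin{lemma}\label{lem:curve}
There are neighbourhoods $\mathcal O_1,\mathcal O_2,\dots$ of zero in $\Vect(M)$ such that, for any $Y_\alpha\in\mathcal O_\alpha$, some smooth family $W(\omega)$, $\omega\in\R$, satisfies $W(0)=0$ and $W(1/\alpha)=Y_\alpha$ for all $\alpha$.
\end{lemma}

\begin{proof}
Take smooth functions $\chi_\alpha$ with disjoint compact supports in $(0,\infty)$ and $\chi_\alpha(1/\alpha)=1$. Let $\|\cdot\|_\alpha$ be increasing seminorms defining the topology of $\mathcal F_1$. Put $\mathcal O_\alpha=\{Y:\|\chi_\alpha Y\|_\alpha<2^{-\alpha}\}$. Then the series $W=\sum\chi_\alpha Y_\alpha$ converges in $\mathcal F_1$.
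\end{proof}

Now let $F(\eta)$ be a smooth finite-parameter family, and let $\gamma$ be an elementary contour of $F(\eta_0)$ with vertices of finite type and edges $e=1,\dots,n$. Normalize $F$ at every vertex. From now on $a(\eta)$ is the list of all the coefficients, $A$ is a small open ball around $a(\eta_0)$, and $N_a$ is the normal form at whichever vertex is being considered.

In each chart take a small open square centred at the origin, so that the closures of the corresponding domains in $M$ are disjoint. We call these domains \emph{squares} as well. Both coordinates are monotone along any orbit arc in a square. Hence such arcs have uniformly bounded length, and a square contains no closed orbit.

On each edge $e$ choose a point $b_e^-$ whose negative semiorbit lies in a square, and a later point $b_e^+$ whose positive semiorbit lies in a square. Through their images in the charts $h_{\eta_0}$ draw short straight segments
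\[
\sigma_e^\pm:J\to\R^2,\qquad \sigma_e^\pm(0)=h_{\eta_0}(b_e^\pm),
\]
affinely parametrized by an open interval $J\ni0$ and transversal to $N_a$ for all $a\in A$. The charts $h_\eta$ turn them into transversals to $F(\eta)$. The transition along $e$ from $\sigma_e^-$ to $\sigma_e^+$ is a $C^r$ function $f_e(\eta,x)$, defined near $(\eta_0,0)$, with $\partial_xf_e\ne0$.

For a small $\kappa>0$, call the orbit arc from $\sigma_e^-(x)$ to $\sigma_e^+(f_e(\eta,x))$, where $|x|<\kappa$, a \emph{long arc} with label $e$. For $\eta$ near $\eta_0$ the long arcs fill $n$ disjoint flow boxes. At $\eta_0$ the interiors of these boxes and the squares cover the compact set $\gamma$. So they cover a fixed open neighbourhood $U$ of $\gamma$ for all $\eta$ near $\eta_0$.

A closed orbit in $U$ is not contained in a square, and it meets each box in a union of long arcs. Each remaining piece is connected and therefore lies in one square. Thus \emph{every closed orbit of $F(\eta)$ in $U$ consists of long arcs alternating with arcs that lie in the squares.}

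\begin{remark}\label{rem:length}
The length of such an orbit is comparable with its number of long arcs. On the sphere or the plane a closed orbit meets a transversal segment at most once, so this number is at most $n$. By Lemma~\ref{lem:curve}, every sequence $w_\alpha\to v$ has a subsequence lying in a smooth family through $v$. This proves the assertions made after Definition~\ref{def:birth}.
\end{remark}

\subsection{Equations for multiple limit cycles}\label{sec:model}

Consider $s$ distinct closed orbits of $F(\eta)$ in $U$, and number all their long arcs by $i=1,\dots,\nu$. The \emph{itinerary} of these orbits records the label $e(i)$ of each arc, the index $i'$ of the next arc, and the orbit to which the arc belongs. Let the $i$th arc go from $\sigma^-_{e(i)}(x_i)$ to $\sigma^+_{e(i)}(y_i)$. Then for some $t_i>0$
\begin{equation}\label{eq:match}
\varphi_a^{t_i}\big(\sigma^+_{e(i)}(y_i)\big)=\sigma^-_{e(i')}(x_{i'}),\qquad i=1,\dots,\nu .
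\end{equation}

Whenever \eqref{eq:match} holds with $a\in A$ and $y_i,x_{i'}\in J$, the implicit function theorem gives a correspondence map $\Delta_i:(\R,y_i)\to(\R,x_{i'})$ of $N_a$ with passage time close to $t_i$. It is a germ of an analytic diffeomorphism. Its Taylor coefficients are definable functions of $(a,y_i,t_i)$, by Lemma~\ref{lem:flow} and (O1).

We now replace the maps $f_e$ by polynomials. Fix an itinerary, and let $\nu_e$ be the number of arcs with label $e$. Let $\mathcal P$ be the space of tuples $P=(P_1,\dots,P_n)$ of polynomials with $\deg P_e<m\nu_e$, so that $\dim\mathcal P=m\nu$. Define $Z$ as the set of all
\[
(a,P,x,\theta)\in A\times\mathcal P\times J^\nu\times(0,1)^\nu
\]
that satisfy the following conditions.
\begin{enumerate}
\item The numbers $x_i$ with the same label are distinct, $y_i:=P_{e(i)}(x_i)$ lies in $J$, and $P_{e(i)}'(x_i)\neq0$.
\item Equations \eqref{eq:match} hold with $t_i$ defined by $\theta_i=1/(1+t_i)$.
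\item For each $j$, the composition of the germs $\Delta_i\circ P_{e(i)}$ around the $j$th cycle of the itinerary has the same $(m_j-1)$-jet as the identity.
\end{enumerate}
The set $Z$ is definable. Let $B$ be the projection of $\overline Z\setminus Z$ to the space of triples $(a,P,x)$. The closure is taken in the ambient Euclidean space.

\begin{proposition}\label{prop:dim}
The set $B$ has codimension at least $\nu+d+1$ in the space of triples $(a,P,x)$.
\end{proposition}

\begin{proof}
Choose one index $i_j$ in the $j$th cycle of the itinerary. To a point of $Z$ assign $a$, $x$ and the derivatives $P_{e(i)}^{(l)}(x_i)$ for all $i$ and $1\le l\le m-1$, omitting those with $i=i_j$ and $l\le m_j-1$. This is a definable map to a space of dimension
\[
\dim A+\nu+(m-1)\nu-d=\dim A+m\nu-d .
\]

Its fibres are countable. Indeed, fix $a$ and $x$. The orbit of $\sigma^-_{e(i')}(x_{i'})$ meets the transversal $\sigma^+_{e(i)}$ at isolated times, so \eqref{eq:match} leaves countably many choices of the $t_i$ and $y_i$. Each choice determines the germs $\Delta_i$. All the germs in condition~3 are invertible, so this condition determines the omitted derivatives from the retained ones. Finally, $P_e$ is determined by its $(m-1)$-jets at $\nu_e$ distinct points.

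By (O2), $\dim Z\le\dim A+m\nu-d$. By (O3) and (O2), $\dim B\le\dim A+m\nu-d-1$. The space of triples has dimension $\dim A+m\nu+\nu$.
\end{proof}

To return to the family, let $H_e(\eta,x)$ be the Hermite interpolation polynomial of $f_e(\eta,\cdot)$ with the nodes $x_i$, $e(i)=e$, each repeated $m$ times. Here the nodes are allowed to coincide. Put
\[
\Psi(\eta,x)=\big(a(\eta),H(\eta,x),x\big),\qquad H=(H_1,\dots,H_n)\in\mathcal P .
\]
The coefficients in Newton's formula for $H_e$ are divided differences of order less than $m\nu$. By the Hermite--Genocchi formula they are integrals, over a fixed simplex, of derivatives of $f_e$ of the same order. So for $r\ge m\nu$ the map $\Psi$ is $C^1$ near $(\eta_0,0)$. At $x=0$, the polynomial $H_e$ is the Taylor polynomial of $f_e$.

The functions $H_e$ and $f_e$ have the same $(m-1)$-jets at the nodes. Hence, if our $s$ closed orbits have multiplicities at least $m_1,\dots,m_s$, then
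\begin{equation}\label{eq:inZ}
\big(\Psi(\eta,x),\theta\big)\in Z,\qquad \theta_i=1/(1+t_i).
\end{equation}

\subsection{Probes}

We need finitely many perturbations that make $\Psi$ a submersion, and we must take them from a countable supply. Fix a countable set $\mathcal X$ of compactly supported vector fields with the following property: every compactly supported field is a limit of elements of $\mathcal X$ supported in any prescribed neighbourhood of its support. Such a set exists because $M$ has a countable base and $\Vect(M)$ is separable and metrizable.

A \emph{probe} $\pi=(\ell;L_0,L_1,\dots,L_n)$ consists of a positive integer $\ell$ and of spaces $L_0,\dots,L_n$, each spanned by finitely many elements of $\mathcal X$. There are countably many probes. Let $K_e$ be the union of the supports of the fields in $L_e$; it is compact. Put $D=ms\ell^2$.

Let $\gamma$ be an elementary contour of $v$ with $n$ edges. We say that $\pi$ \emph{fits} $(v,\gamma)$ if one can number the edges, and choose on each edge $e$ a closed arc $I_e$ traversed in unit time, so that the following conditions hold.
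\begin{enumerate}
\item[(P1)] The vertices $S$ have finite type, and $L_0$ maps onto the direct sum of the spaces of $R(S)$-jets of vector fields at the vertices.
\item[(P2)] For $e\ge1$, the length of $I_e$ exceeds $1/\ell$, and $K_e\cap\gamma$ is contained in $I_e$ minus its endpoints.
\item[(P3)] For $e\ge1$, let $T_X$ be the transition map of $v+X$ between transversals at the ends of $I_e$. The map sending $X\in L_e$ to the $D$-jet of $T_X$ at the initial point of $I_e$ is a submersion at $X=0$.
\end{enumerate}
By (P2), condition (P3) does not depend on the transversals or on their parametrizations.

\begin{lemma}\label{lem:probe}
If the vertices of $\gamma$ have finite type, then for every large $\ell$ some probe with first entry $\ell$ fits $(v,\gamma)$.
\end{lemma}

\begin{proof}
Choose any arcs $I_e$, and take $\ell$ so large that their lengths exceed $1/\ell$. Around the midpoint of $I_e$ take a small flow box that meets $\gamma$ only in an inner subarc of $I_e$. Use coordinates in which $v=\partial_t$ and this subarc is $\{y=0\}$. Consider the fields $\chi(t,y)y^l\partial_y$, $0\le l\le D$, where $\chi$ is supported in the box and $\int\chi(t,y)\,dt=1$ for small $y$. The first variations of the transition map in these directions are the functions $y^l$. So the span of these fields satisfies (P2) and (P3). Monomial fields cut off near the vertices give (P1). All three conditions persist when the chosen fields are replaced by close elements of $\mathcal X$ with slightly larger supports.
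\end{proof}

Call a pair $(v,\gamma)$ \emph{$\pi$-exceptional} if $\pi$ fits it and $(m_1,\dots,m_s)$ is born from $\gamma$ with all lengths at most $\ell$. Let $\mathcal B_\pi$ be the set of fields $v$ that occur in such pairs.

\begin{lemma}\label{lem:analytic}
The set $\mathcal B_\pi$ is analytic, that is, it is the projection of a Borel subset of a Polish space.
\end{lemma}

\begin{proof}
Fix the number of vertices. Record the field $v$, the vertices, the initial points of the arcs $I_e$, the fields $w_\alpha$, and a point and the least period of each $C_{\alpha j}$. These records range over a countable product of Polish spaces. The flow of a field and its derivatives depend continuously on the field, the point and the time, on an open domain. The type of a vertex is determined by countably many semialgebraic conditions on Taylor coefficients. Hence each requirement in Definitions~1 and~2 and in (P1)--(P3) is obtained from open conditions on the record by countably many Boolean operations; quantifiers over time are taken over rational times or over compact intervals with rational ends. So the admissible records form a Borel set, and $\mathcal B_\pi$ is its projection.
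\end{proof}

\subsection{Passage to the limit}

Fix a probe $\pi$ and an arbitrary family $V\in\mathcal F_k$. Put $L=L_0\times\dots\times L_n$, $\mathcal E=\R^k\times L$, and
\[
F_0(\eps)=v_\delta+X_0+\dots+X_n,\qquad\eps=(\delta,X_0,\dots,X_n)\in\mathcal E .
\]

\begin{proposition}\label{prop:codim}
The set $\{\eps\in\mathcal E:F_0(\eps)\in\mathcal B_\pi\}$ is covered by countably many $C^1$ images of manifolds of dimension at most $\dim\mathcal E-d-1$.
\end{proposition}

\begin{proof}
Let $\mathcal Y$ be the set of pairs $(\eps,\gamma)$ for which $(F_0(\eps),\gamma)$ is $\pi$-exceptional. We may assume that it is nonempty. With the Hausdorff metric on compact subsets of $M$, it is a separable metric space. By the Lindel\"of property it suffices to cover, in the required way, the projection to $\mathcal E$ of a neighbourhood of each point of $\mathcal Y$.

\emph{Step 1. One extra parameter realizes all the births.}
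Choose a sequence $(\eps_\alpha,\gamma_\alpha)\in\mathcal Y$, $\alpha\ge1$, such that every point of $\mathcal Y$ is the limit of a subsequence. For each $\alpha$ choose a field $w_\alpha\in F_0(\eps_\alpha)+\mathcal O_\alpha$ with $s$ distinct closed orbits $C_{\alpha j}$ that have multiplicities at least $m_j$, have lengths at most $\ell$, and lie within distance $1/\alpha$ of $\gamma_\alpha$. Lemma~\ref{lem:curve} gives a smooth family
\[
F(\eta)=F_0(\eps)+W(\omega),\qquad\eta=(\eps,\omega),
\]
with $F(\eps,0)=F_0(\eps)$ and $F(\eps_\alpha,1/\alpha)=w_\alpha$.

\emph{Step 2. The map to the model is a submersion.}
Fix $(\eps_0,\gamma_0)\in\mathcal Y$, with arcs $I_e$ as in (P1)--(P3), and put $\eta_0=(\eps_0,0)$. Apply the constructions of Sections~\ref{sec:arcs} and~\ref{sec:model} to $F$ and $\gamma_0$. Take $r\ge D+1$ and $r\ge R(S)+2$ for all vertices $S$, and choose $b_e^-$ before $I_e$ and $b_e^+$ after it. By (P2), near the vertices $F$ does not depend on $X_1,\dots,X_n$. We normalize it there as a family with parameters $(\delta,X_0,\omega)$. Then the charts and the coefficients $a$ do not depend on $X_1,\dots,X_n$ either.

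Consider an itinerary with $\nu\le s\ell^2$, so that $m\nu\le D$, and put $\Psi_0(\eps,x)=\Psi((\eps,0),x)$. We claim that $\Psi_0$ is a submersion at $(\eps_0,0)$. Varying $X_e$, $e\ge1$, changes neither $a$ nor the germs at $0$ of the transitions along the other edges. The germ $f_e$ is the transition along $I_e$, composed on both sides with $C^r$ diffeomorphisms independent of $X_e$. So by (P3) the variations of $X_1,\dots,X_n$ give all vectors of the form $(0,\dot P,0)$. By (P1) and Lemma~\ref{lem:indep}, the variations of $X_0$ give all values of $\dot a$, with $\dot x=0$. The variations of $x$ give all values of $\dot x$. This proves the claim.

There are finitely many such itineraries. We now choose $\kappa$, and a neighbourhood $\mathcal E'$ of $\eps_0$, so that each $\Psi_0$ is a submersion on $\mathcal E'\times(-2\kappa,2\kappa)^\nu$. We also take $\kappa$ so small that for $\eta$ near $\eta_0$ all long arcs are longer than $1/\ell$. After that we choose $U$. By Proposition~\ref{prop:dim} and (O2), the set
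\begin{equation}\label{eq:preimage}
\Psi_0^{-1}(B)\subset\mathcal E'\times(-2\kappa,2\kappa)^\nu
\end{equation}
is a finite union of $C^1$ submanifolds of dimension at most
\[
\dim\mathcal E+\nu-(\nu+d+1)=\dim\mathcal E-d-1 .
\]

\emph{Step 3. Contours lie in the frontier.}
Let $(\eps,\gamma)\in\mathcal Y$ be close to $(\eps_0,\gamma_0)$; in particular $\gamma\subset U$. The contour $\gamma$ need not have the same combinatorial structure as $\gamma_0$. Take a subsequence $(\eps_\alpha,\gamma_\alpha)\to(\eps,\gamma)$ and put $\eta_\alpha=(\eps_\alpha,1/\alpha)$. For large $\alpha$ the orbits $C_{\alpha j}$ lie in $U$, and each has at most $\ell^2$ long arcs. Passing to a further subsequence, we may assume that the itinerary is constant and that the data in \eqref{eq:inZ} converge:
\[
x^\alpha\to x\in[-\kappa,\kappa]^\nu,\qquad\theta^\alpha\to\theta\in[0,1]^\nu .
\]
By \eqref{eq:inZ} and the continuity of $\Psi$, the point $(\Psi_0(\eps,x),\theta)$ belongs to $\overline Z$.

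Suppose that all $\theta_i$ are positive. Then the passage times $t_i^\alpha$ are bounded. The factors $g_\eta$ in \eqref{eq:nf}, and the times spent on long arcs, are bounded away from zero and infinity. Hence so are the periods of the $C_{\alpha j}$. The limit of the initial points of the first long arc is therefore a periodic point of $F_0(\eps)$. It is nonsingular, since it lies on a transversal, and it belongs to $\gamma$. This is impossible, because a contour contains no closed orbit.

So some $\theta_i$ vanishes, and the limit point is not in $Z$. Therefore $\Psi_0(\eps,x)\in B$, and $\eps$ belongs to the projection of one of the finitely many sets \eqref{eq:preimage}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Suppose that $d\ge k$, and fix a probe $\pi$. Let $\mathcal A\subset\mathcal F_k$ be the set of families that contain a field from $\mathcal B_\pi$. By Lemma~\ref{lem:analytic} it is analytic. For $X\in L$ write $V+X$ for the family $\{v_\delta+X_0+\dots+X_n\}$. The set
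\[
\mathcal A'=\{(V,X)\in\mathcal F_k\times L:\ V+X\in\mathcal A\}
\]
is analytic too, so it has the Baire property \cite[Theorem~21.6]{Ke}.

For a fixed $V$, the section of $\mathcal A'$ is the projection to $L$ of the set in Proposition~\ref{prop:codim}. It is covered by countably many $C^1$ images of manifolds of dimension at most
\[
k+\dim L-d-1<\dim L .
\]
Each such image is a countable union of compact sets of measure zero, and is therefore meagre. By the Kuratowski--Ulam theorem \cite[Theorem~8.41]{Ke}, $\mathcal A'$ is meagre. The homeomorphism $(V,X)\mapsto(V+X,X)$ takes $\mathcal A'$ to $\mathcal A\times L$. By the same theorem, $\mathcal A$ is meagre.

Remove from $\mathcal F_k$ the sets $\mathcal A$ for all probes and all collections with $d\ge k$. Remove also the families that have a saddle or a saddle-node of infinite type. The remaining set is residual. Suppose that a collection with $d\ge k$ were born from an elementary contour of a field of one of the remaining families. By Lemma~\ref{lem:probe} that field would lie in some $\mathcal B_\pi$, a contradiction. This proves Theorem~\ref{th:main}, subject to Lemma~\ref{lem:indep}. \qed

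\section{Independence of the normal form coefficients}\label{sec:indep}

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
Consider one singular point, work in the chart $h_{\eta_0}$, and put $N=N_{a(\eta_0)}$. Let $\dot N_\beta$ be the derivative of $N_a$ with respect to $a$ in the direction $\beta$. Differentiating \eqref{eq:nf} in a direction $\xi$ gives
\[
\partial_\eta F(\eta_0)\xi=g_{\eta_0}\big(\dot N_{da(\xi)}+[Y,N]+fN\big)
\]
for some vector field $Y$ and function $f$ of class $C^{r-1}$.

Prescribe a direction $\beta$ at each singular point. By hypothesis, there is one $\xi$ for which the left side has the same $R$-jet as $g_{\eta_0}\dot N_\beta$ at each of them. We want to conclude that $da(\xi)=\beta$. Replacing $Y$ and $f$ by Taylor polynomials, we see that it suffices to prove the following statement: \emph{if $Y$ and $f$ are polynomial and}
\begin{equation}\label{eq:homol}
\dot N_\beta\equiv[Y,N]+fN\quad\text{\emph{modulo terms of degree greater than }}R,
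\end{equation}
\emph{then $\beta=0$.}

The Lie derivative along the linear part of $N$ acts diagonally on monomial functions and fields, and it annihilates $N$ and $\dot N_\beta$. Projecting \eqref{eq:homol} to its kernel, we may assume that $Y$ and $f$ consist of resonant monomials.

In case (i), $Y$ is then linear and diagonal, $f$ is constant, and $[Y,N]=0$. The $y$-component of \eqref{eq:homol} gives $f=0$, and so $\beta=0$.

We treat the other two cases together, putting $u=x$ in case (iii). The direction of time is irrelevant, so we take $\dot y=-y$. Regarding fields as derivations, we have
\[
Nu=Q(u),\qquad Yu=Y_1(u),\qquad Yy=Y_2(u)\,y,\qquad f=f(u).
\]
Here $Q$ has a zero of order exactly $\mu+1$, and $Y_1(0)=0$ in case (ii). Applied to $y$, the left side of \eqref{eq:homol} gives $0$ and the right side gives $-(QY_2'+f)y$. Hence $f=O(u^{\mu+1})$ and $fQ=O(u^{2\mu+2})$. Now apply \eqref{eq:homol} to $u$. By the choice of $R$,
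\begin{equation}\label{eq:scalar}
\dot N_\beta u=Y_1Q'-QY_1'+O(u^{2\mu+2}).
\end{equation}
The left side equals
\[
p\Big(\sum_{i<\mu}\beta_iu^{i+1}+\beta_\mu u^{2\mu+1}\Big)\ \text{ in case (ii)},\qquad
\sum_{i<\mu}\beta_iu^i+\beta_\mu u^{2\mu+1}\ \text{ in case (iii)}.
\]
The right side is $O(u^{\mu+1})$ in case (ii) and $O(u^\mu)$ in case (iii). So $\beta_i=0$ for $i<\mu$.

Finally, divide \eqref{eq:scalar} by $Q^2$. The right side becomes $-(Y_1/Q)'+O(1)$, which has zero residue at $u=0$. The residue of the left side is a nonzero multiple of $\beta_\mu$. Hence $\beta_\mu=0$.
\end{proof}

\section{Proof of Theorem~\ref{th:sharp}}\label{sec:sharp}

\subsection{Rescaled correspondence maps}

We use the description of the Poincar\'e map of a hyperbolic polycycle from \cite{D1}. Take a transversal to each connection. Measure the coordinate on it from the incoming separatrix of the next saddle, positively on the side where the cycle passes. The Poincar\'e map is then $f_n\circ\dots\circ f_1$, where now
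\[
f_i(x)=\tau_i(\delta)+\epsilon_i\Delta_i(\delta,x),\qquad x>0 .
\]
Here $\tau_i$ is the splitting of the $i$th connection, and $\Delta_i$ is the correspondence map of the $i$th saddle. The signs $\epsilon_i=\pm1$ are determined by the position of the polycycle in the surface. Their product is $1$ if the surface is orientable. In any smooth finite-parameter family one has (see \cite{M} and \cite{D1})
\begin{equation}\label{eq:dulac}
\Delta_i(\delta,x)=C_i(\delta)x^{\lambda_i(\delta)}\big(1+\psi_i(\delta,x)\big).
\end{equation}
The function $C_i$ is positive and continuous, $\lambda_i(\delta)$ is smooth with $\lambda_i(0)=\lambda_i$, and $(x\partial_x)^l\psi_i\to0$ as $(\delta,x)\to0$ for every $l\ge0$.

Primes will denote derivatives in the phase variable. For small $x_1,\dots,x_n>0$ and any $\rho>0$ put
\begin{equation}\label{eq:z}
z_i=\frac{\rho}{x_i}\prod_{j<i}\epsilon_j\Delta_j'(\delta,x_j),\qquad
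\tilde g_i(u)=\int_0^u\frac{\Delta_i'\big(\delta,x_i(1+z_it)\big)}{\Delta_i'(\delta,x_i)}\,dt,
\end{equation}
and let $\tilde G=\tilde g_n\circ\dots\circ\tilde g_1$ and $K=\prod_{i=1}^n\epsilon_i\Delta_i'(\delta,x_i)$.

Suppose that the $x_i$ lie on a closed orbit, that is, $x_{i+1}=f_i(x_i)$ with $x_{n+1}=x_1$. By induction on $i$,
\[
f_{i-1}\circ\dots\circ f_1(x_1+\rho u)=x_i\big(1+z_i\,\tilde g_{i-1}\circ\dots\circ\tilde g_1(u)\big),
\]
and one more step gives
\begin{equation}\label{eq:rescale}
f_n\circ\dots\circ f_1(x_1+\rho u)=x_1+\rho K\tilde G(u).
\end{equation}

The limits of these maps are
\[
g_i(u)=\int_0^u(1+z_it)^{\lambda_i-1}dt,\qquad G_i=g_i\circ\dots\circ g_1,\qquad G_0=\mathrm{id}.
\]
Indeed, by \eqref{eq:dulac}, as $(\delta,x_1,\dots,x_n)\to0$ every derivative of $\tilde G-G_n$ at $u=0$ tends to zero, uniformly for bounded $z$. This holds whether or not the $x_i$ lie on one orbit. Note that $g_i=\mathrm{id}$ if $z_i=0$, and that
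\begin{equation}\label{eq:log}
\ln G_i'=\sum_{j\le i}(\lambda_j-1)\ln(1+z_jG_{j-1}).
\end{equation}

\subsection{The limit system}

Put $\mathcal S_l(\lambda,z)=(\ln G_{n-1}')^{(l)}(0)$. This depends only on the first $n-1$ entries of $\lambda$ and $z$. Following an idea of \cite{D1}, we let these characteristic numbers tend to $1$.

Choose distinct nonzero numbers $\hat z_1,\dots,\hat z_{n-1}$ with $\operatorname{sign}\hat z_i=\epsilon_1\cdots\epsilon_{i-1}$, and put
\[
c_i=-\prod_{j\ne i}\frac{\hat z_j}{\hat z_j-\hat z_i}\neq0 .
\]
By Lagrange interpolation at $0$, we have $\sum c_i=-1$ and $\sum c_i\hat z_i^{\,l}=0$ for $1\le l\le n-2$. Also $\sum c_i\hat z_i^{\,n-1}\ne0$, because the matrix $(\hat z_i^{\,l})_{1\le i,l\le n-1}$ is invertible.

Let $\lambda_i=1+hc_i$ for $i<n$, and $\lambda_n=2$. By \eqref{eq:log}, the function $\mathcal S_l/h$ extends smoothly to $h=0$, where it equals $(-1)^{l-1}(l-1)!\sum c_iz_i^l$. The Jacobian of these functions for $1\le l\le n-2$, with respect to $z_2,\dots,z_{n-1}$, is a nonzero multiple of a Vandermonde determinant at $\hat z$. So for small $h>0$ the implicit function theorem gives a point $z^0$ near $\hat z$ at which
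\begin{equation}\label{eq:limit}
\mathcal S_1=\dots=\mathcal S_{n-2}=0,\qquad \mathcal S_{n-1}\ne0,\qquad
\det\frac{\partial(\mathcal S_1,\dots,\mathcal S_{n-2})}{\partial(z_2,\dots,z_{n-1})}\ne0 .
\end{equation}
For $n=2$ only the middle condition is present. The product $\Lambda=\lambda_1\cdots\lambda_{n-1}$ equals $1-h+O(h^2)$, so
\begin{equation}\label{eq:kappa}
0<\frac{1-\Lambda}{\lambda_n-1}<\Lambda .
\end{equation}
Inequality \eqref{eq:kappa} persists under small changes of $\lambda$. So does the existence of a solution $z^0$ of \eqref{eq:limit} with the prescribed signs. Let $\mathcal U$ be a nonempty open set on which both hold.

\subsection{Construction of the cycle}

Let $\lambda\in\mathcal U$, and use $\tau$ as the parameter of the family. Put
\[
\kappa_i=\lambda_1\cdots\lambda_{i-1}\quad(i<n),\qquad
\kappa_n=\frac{1-\Lambda}{\lambda_n-1},\qquad x_i=\rho^{\kappa_i}e^{\xi_i}.
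\]
Fix $c>0$ smaller than all $\kappa_i$ and $\kappa_i\lambda_i$. Let $\rho\to0$, with $|\tau|\le\rho^c$ and $\xi$ in a compact set. All the limits below are uniform in $(\tau,\xi)$.

Since $|\tau|\ln\rho\to0$, we have $x_i^{\lambda_i(\tau)}=x_i^{\lambda_i}(1+o(1))$. Moreover $\sum_{j<i}\kappa_j(\lambda_j-1)=\lambda_1\cdots\lambda_{i-1}-1$ for $i\le n$. So \eqref{eq:dulac} and \eqref{eq:z} give
\[
\ln|z_i|\to\mathrm{const}+\sum_{j<i}(\lambda_j-1)\xi_j-\xi_i\quad(i<n),\qquad
\ln K\to\mathrm{const}+\sum_{j\le n}(\lambda_j-1)\xi_j .
\]
By \eqref{eq:kappa}, $z_n=O(\rho^{\Lambda-\kappa_n})\to0$. The displayed limits form an affine map of $\xi\in\R^n$ that is triangular with nonzero diagonal. The sign of $z_i$ is that of $z_i^0$. Consequently the continuous maps
\[
\Phi_\rho(\tau,\xi)=\Big(z_1-z_1^0,\ (\ln\tilde G')'(0),\dots,(\ln\tilde G')^{(n-2)}(0),\ \ln K\Big)\in\R^n
\]
converge to a smooth map $\Phi_0(\xi)$. By \eqref{eq:limit}, this map has a nondegenerate zero $\xi^0$, corresponding to $z=z^0$ and $K=1$.

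Consider the map
\[
(\tau,\xi)\longmapsto\Big(\big(x_{i+1}-\epsilon_i\Delta_i(\tau,x_i)\big)_{i=1}^n,\ \ \xi-d\Phi_0(\xi^0)^{-1}\Phi_\rho(\tau,\xi)\Big).
\]
Its first component is $o(\rho^c)$. Its second component converges to a map that fixes $\xi^0$ and has zero differential there. So, for a small fixed $r_0$ and all small $\rho$, it sends the set $\{|\tau|\le\rho^c,\ |\xi-\xi^0|\le r_0\}$ into itself. By Brouwer's theorem it has a fixed point.

At the fixed point $x_{i+1}=f_i(x_i)$ for all $i$, and $\Phi_\rho=0$. Thus we have a closed orbit with $K=1$ and $\tilde G(u)=u+O(u^n)$. If $r_0$ and $\rho$ are small, the coefficient of $u^n$ is nonzero, because $\mathcal S_{n-1}(\lambda,z^0)\ne0$. By \eqref{eq:rescale} the multiplicity of the orbit is exactly $n$. As $\rho\to0$, the parameter tends to zero and the orbit tends to $\gamma$. \qed

\section{Proof of Theorem~\ref{th:explicit}}\label{sec:explicit}

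We use Gabrielov's multiplicity estimate \cite{Ga}. Consider a polynomial vector field of degree at most $q$ in $\mathbb C^n$ and a polynomial of degree at most $p$, where $p\ge n-1$. Suppose that the polynomial does not vanish identically on the trajectory through a nonsingular point. Then its order of vanishing along the trajectory at that point is at most
\[
2^{2n-1}\sum_{i=1}^n\big(p+(i-1)(q-1)\big)^{2n}.
\]

Suppose that cycles of multiplicity at least $m\ge3$ are born from $\gamma$. Passing to a subsequence and using Lemma~\ref{lem:curve}, we may assume that the fields lie in a smooth one-parameter family and that all the cycles follow the same route. Discarding the unused connections preserves the hypothesis and does not increase $n$. So we may use the notation of Section~\ref{sec:sharp}.

For each cycle choose $\rho$ so that $\max|z_i|=1$, and pass to a subsequence along which these vectors converge to some $z\ne0$. By \eqref{eq:rescale}, $K=1$ and $\tilde G(u)=u+O(u^m)$. In the limit, $G_n(u)=u+O(u^m)$.

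We claim that $G_n$ is not the identity. Put $\Omega_0=\mathbb C$. Suppose that $G_{i-1}$ extends holomorphically to a domain $\Omega_{i-1}$ that is star-shaped about $0$ and contains all but countably many rays from $0$. The zeros of $1+z_iG_{i-1}$ form a discrete subset of $\Omega_{i-1}$. For each zero $u$ delete the half-line $[1,\infty)u$. What remains is a domain $\Omega_i$ of the same kind, and $G_i$ extends to it holomorphically. We have $G_i=G_{i-1}$ if $z_i=0$, and otherwise
\[
|1+\lambda_iz_iG_i|=|1+z_iG_{i-1}|^{\lambda_i}.
\]
Hence, as $u\to\infty$ along a ray in $\Omega_n$,
\[
\frac{\ln|G_n(u)|}{\ln|u|}\to\prod_{i:\,z_i\ne0}\lambda_i\ne1 .
\]
This proves the claim.

Put $\zeta_i=\big(\ln(1+z_iG_{i-1})\big)'$. By \eqref{eq:log}, these functions satisfy the quadratic system found in \cite{D1}:
\[
\zeta_i'=\zeta_i\Big(-\zeta_i+\sum_{j<i}(\lambda_j-1)\zeta_j\Big),\qquad\zeta(0)=z .
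\]
The point $z$ is nonsingular, since its first nonzero coordinate $z_i$ has derivative $-z_i^2$. Along the trajectory, the linear function $\sum(\lambda_i-1)\zeta_i$ equals $(\ln G_n')'$. It vanishes at $u=0$ to order at least $m-2$, but not identically. Gabrielov's estimate with $p=n$ and $q=2$ gives
\[
m-2\le2^{2n-1}\sum_{i=1}^n(n+i-1)^{2n}\le2^{2n-1}\int_0^{2n}t^{2n}\,dt\le\tfrac12(4n)^{2n}.
\]
Hence $m\le(4n)^{2n}$. \qed

\section{Open questions}

Theorems~\ref{th:main} and~\ref{th:sharp} determine the largest multiplicity for elementary polycycles. We have not been able to remove the assumption that the vertices are elementary.

\begin{conjecture}
On the sphere, Theorem~\ref{th:main} holds for arbitrary polycycles.
\end{conjecture}

The assumption enters our proof through the normal form theorem, which gives a finite-dimensional model with a definable flow near each vertex. We know of no such model for general nonelementary points.

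Two further questions remain. On surfaces of positive genus, we do not know whether Theorem~\ref{th:main} holds for sequences of cycles whose lengths tend to infinity. We also do not know whether the bound in Theorem~\ref{th:explicit} can be made linear, or even polynomial, in $n$.

\begin{thebibliography}{99}

\bibitem{A} I.~Androsov, \emph{Multiplicity of limit cycles arising after a perturbation of hyperbolic polycycles of codimension 5 and less}, Master's thesis, HSE University, 2024.

\bibitem{BGS} C.~Buzzi, A.~Gasull, P.~Santana, \emph{On the cyclicity of hyperbolic polycycles}, arXiv:2407.20721.

\bibitem{vdD} L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{DM} L.~van den Dries, C.~Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.

\bibitem{D1} A.~V.~Dukov, \emph{Multiplicities of limit cycles appearing after perturbations of hyperbolic polycycles}, Sb. Math. 214:2 (2023), 226--245; arXiv:2201.03652.

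\bibitem{D2} A.~V.~Dukov, \emph{Lower bound for the cyclicity of hyperbolic polycycles}, Sb. Math. 216:7 (2025), 902--947.

\bibitem{Ga} A.~Gabrielov, \emph{Multiplicities of zeroes of polynomials on trajectories of polynomial vector fields and bounds on degree of nonholonomy}, Math. Res. Lett. 2 (1995), 437--451.

\bibitem{GY} A.~Grigoriev, S.~Yakovenko, \emph{Topology of generic multijet preimages and blow-up via Newton interpolation}, J. Differential Equations 150 (1998), 349--362.

\bibitem{Gu} A.~Gulkanov, \emph{A solution of the Hilbert--Arnold problem}, arXiv:2612.11525.

\bibitem{IY1} Yu.~S.~Ilyashenko, S.~Yu.~Yakovenko, \emph{Finitely-smooth normal forms of local families of diffeomorphisms and vector fields}, Russian Math. Surveys 46:1 (1991), 1--43.

\bibitem{IY2} Yu.~Ilyashenko, S.~Yakovenko, \emph{Finite cyclicity of elementary polycycles in generic families}, in: Concerning the Hilbert 16th problem, Amer. Math. Soc. Transl. Ser.~2, 165 (1995), 21--95.

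\bibitem{KS} P.~I.~Kaleda, I.~V.~Shchurov, \emph{Cyclicity of elementary polycycles with fixed number of singular points in generic $k$-parameter families}, St. Petersburg Math. J. 22 (2011), 557--571.

\bibitem{K1} V.~Kaloshin, \emph{The existential Hilbert 16-th problem and an estimate for cyclicity of elementary polycycles}, Invent. Math. 151 (2003), 451--512.

\bibitem{K2} V.~Kaloshin, \emph{Around Hilbert--Arnold problem}, arXiv:math/0111053.

\bibitem{Ke} A.~S.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{KM} A.~Kriegl, P.~W.~Michor, \emph{The convenient setting of global analysis}, Amer. Math. Soc., 1997.

\bibitem{M} A.~Mourtada, \emph{Cyclicit\'e finie des polycycles hyperboliques de champs de vecteurs du plan: mise sous forme normale}, Lecture Notes in Math. 1455, Springer, 1990, 272--314.

\bibitem{O} OpenAI, \emph{Uniform bounds for planar polynomial limit cycles}, preprint, 2026, github.com/openai/math.

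\bibitem{P} D.~Panazzolo, \emph{Solutions of the equation $a_n+(a_{n-1}+\cdots(a_2+(a_1+x^{r_1})^{r_2}\cdots)^{r_n}=bx$}, arXiv:2405.03179.

\end{thebibliography}

\end{document}
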